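\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{indentfirst}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theon}{Theorem}
\renewcommand{\thetheon}{\Alph{theon}}
\newtheorem{corn}[theon]{Corollary}
\setlist[enumerate]{nosep, label=\normalfont(\roman*)}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\PicX}{\mathbf{Pic}_{X/k}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\X}{\mathcal X}
\newcommand{\Xb}{\overline X}
\newcommand{\cO}{\mathcal O}
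\newcommand{\rH}{\mathrm H}

\title{Potentially relevant places in characteristic $p$\\ via the Cartier operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazda and Skorobogatov proved that, for a smooth projective variety over a global function field, the set of places potentially relevant to the Brauer--Manin obstruction is finite when the unipotent Brauer group and the torsion of the Picard scheme vanish, and cofinite otherwise. We give a short proof of their theorem, for each primary component of the Brauer group. It uses the Cartier operator and coherent cohomology in place of the representability of flat cohomology and Kato's ramification filtration. When the unipotent Brauer group is non-zero, it produces one finite extension of the ground field over which every place is relevant.
\end{abstract}

\section*{Introduction}

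Throughout, $k$ is a global function field of characteristic $p$ with algebraic closure $\bar k$, the $k$-variety $X$ is smooth, projective and geometrically integral, and $\Xb=X_{\bar k}$. Fix a prime $\ell$. Following \cite{LS}, we say that a place $v$ is {\em relevant} to the $\ell$-primary Brauer--Manin obstruction if some class in $\Br(X)[\ell^\infty]$ takes at least two values on $X(k_v)$. It is {\em potentially relevant} if it lies under a relevant place for $X_L$, where $L/k$ is some finite, possibly inseparable, extension. Write $\Sigma_\ell$ for the set of potentially relevant places, and $\Sigma=\bigcup_\ell\Sigma_\ell$ for the corresponding set for the whole Brauer group.

Over number fields, the work of Bright--Newton \cite{BN} and Ambrosi--Newton--Pagano \cite{ANP} shows that a non-zero global $2$-form makes almost all places potentially relevant. Over function fields a different invariant appears. By results of Milne and Illusie (see \cite[\S2]{Ber} and \cite[II, \S5]{Ill}), there is an exact sequence
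\begin{equation}\label{structure}
0\to(\Q_p/\Z_p)^{r}\to\Br(\Xb)[p^\infty]\to G_X(\bar k)\to0,
\end{equation}
where $r$ is finite and the quasi-algebraic group $G_X$ has unipotent identity component $U_X$ and finitely many components. In \cite{LS} the group $U_X$ is named the {\em unipotent Brauer group}, and the following theorem is proved.

\begin{theon}[Lazda--Skorobogatov]\label{main}
Let $X/k$ be as above.
\begin{enumerate}
\item The set $\Sigma_p$ is finite if $U_X=0$ and $\PicX[p]=0$. In every other case its complement is finite.
\item For $\ell\neq p$, the set $\Sigma_\ell$ is finite if $\PicX[\ell]=0$. If $\PicX[\ell]\neq0$, its complement is finite.
\end{enumerate}
\end{theon}

Here $\PicX[\ell]$ is the scheme-theoretic kernel of $\ell$ on the Picard scheme. The finite sets can be bounded independently of $\ell$, which gives:

\begin{corn}[Lazda--Skorobogatov]\label{cor}
The set $\Sigma$ is finite if $U_X=0$ and $\PicX[\ell]=0$ for all primes $\ell$. In every other case its complement is finite.
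\end{corn}

The substance of the theorem is the case $\ell=p$. The proof in \cite{LS}, the only one we know of, rests on the generic representability theorem of Bragg and Olsson \cite{BO} and on the comparison between Kato's filtration and the evaluation filtration due to Krishna and Majumder \cite{KM}. It also uses Bhatt's theorem on killing flat cohomology classes \cite{Bha}, and a case analysis of finite flat group schemes over local rings. The proof given here needs none of these. Both halves of (i) come from the classical exact sequence
\[
0\to\G_m/p\to\Omega^1\xrightarrow{1-\gamma}\Omega^1/d\cO\to0,
\]
where $\gamma$ is the inverse Cartier operator.

If $U_X$ and $\PicX[p]$ vanish, then $1-\gamma$ induces on $\rH^1$ an additive polynomial map with finite kernel. Such a map is a finite morphism of affine spaces, and stays finite over a ring of $S$-integers. Hence it sends non-integral vectors to non-integral vectors, over all extensions of $k$ at once. This is what makes Brauer classes extend, modulo constants, over the places outside $S$.

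Otherwise, linear algebra shows that $\Xb$ has either a connected \'etale $\Z/p$-cover or a non-zero section of one of the sheaves $\Omega^1/B_n$ recalled in Section \ref{forms}. A cover is handled by counting points. A section gives Brauer classes, and we show that one of them is non-constant by computing a residue at two or four explicit local points. No integral model enters this computation, so we get slightly more than Theorem \ref{main} asserts.

\begin{theon}\label{all}
If $U_X\neq0$, there is a finite extension $L/k$ such that every place of $L$ is relevant to the $p$-primary Brauer--Manin obstruction for $X_L$.
\end{theon}

The closest earlier work to the second half of our argument is that of Valloni \cite{V}. He attached Brauer classes to sections $\omega$ of $\Omega^1/B_n$, studied the classes of $a^{p^n}\omega$ by means of residues, and proved under Frobenius descent hypotheses that the pullback of $\omega$ to local points is non-constant. He applied this to supersingular K3 surfaces. Proposition \ref{wild} is a version of his non-constancy result, with a direct proof. The principle that a $2$-form is detected by moving a point in two directions is also present in \cite{BN}. A footnote in \cite[\S2.4]{V} announces joint work with Skorobogatov and Yang showing that these classes account for the whole unipotent part of $\Br(\Xb)[p]$. We need only the weaker Lemma \ref{U}, which we prove.

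Studying flat cohomology through semilinear maps on coherent cohomology goes back to Artin and Milne \cite{AM,Mil}. Our prime-to-$p$ arguments are standard: compare \cite{CTS} for Proposition \ref{tame} and \cite[Remark 2.3]{LS} for the point count in Proposition \ref{cover}. The part we believe to be new is the proof of finiteness for $\ell=p$, together with the short proofs of Lemma \ref{U} and Proposition \ref{wild}.

Section \ref{forms} translates the hypotheses of Theorem \ref{main} into statements about differential forms. Section \ref{results} proves the three results above. Section \ref{constant} checks that the same arguments leave no exceptional places when $X$ is constant.

\section{Brauer groups and differential forms}\label{forms}

All sheaves and cohomology groups are \'etale, and $\Br(T)=\rH^2(T,\G_m)$. Differential forms are absolute, that is, taken over $\F_p$, unless a base is indicated. The letter $\F$ denotes a finite field of characteristic $p$.

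Let $T$ be a scheme smooth over $\bar k$, over a global function field, over $\F((t))$, or over $\F[[t]]$. Locally $T$ has a finite $p$-basis, formed by \'etale coordinates and, except in the first case, one element $t$ of the base. Let $Z\subset\Omega^1_T$ be the sheaf of closed forms, and let $B_1=d\cO_T$. The inverse Cartier operator is the $p$-linear map
\[
\gamma\colon\Omega^1_T\to\Omega^1_T/B_1,\qquad \gamma(f\,dg)=f^pg^{p-1}dg .
\]
We use the following classical facts; see \cite[0, \S2]{Ill} for smooth schemes over a perfect field, and \cite[\S2]{Shi} for regular $\F_p$-schemes. The kernel of $d\colon\cO_T\to\Omega^1_T$ is $\cO_T^p$. The map $\gamma$ is injective with image $Z/B_1$. Finally, with $\nu=\G_m/p$ and with $1$ denoting the projection, the sequences
\begin{gather}
0\to\G_m\xrightarrow{\ p\ }\G_m\to\nu\to0,\label{kummer}\\
0\to\nu\xrightarrow{d\log}\Omega^1_T\xrightarrow{1-\gamma}\Omega^1_T/B_1\to0\label{cartier}
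\end{gather}
are exact.

Define $0=B_0\subset B_1\subset B_2\subset\dots\subset Z$ by $B_{n+1}/B_1=\gamma(B_n)$, let $B_\infty$ be their union, and put
\[
Q_n=\Omega^1_T/B_n\qquad(0\le n\le\infty).
\]
Thus $\gamma$ identifies $Q_n$ with $Z/B_{n+1}\subset Q_{n+1}$. For finite $n$, the sheaves $B_n$ and $Q_n$ are coherent modules over $\cO_T^{p^n}$, and the sections of $B_n$ over an affine scheme are the sums $\sum_{0\le i<n}g_i^{p^i-1}dg_i$.

The map $\gamma\colon B_\infty\to B_\infty/B_1$ is bijective, and the projection followed by $\gamma^{-1}$ is locally nilpotent because it sends $B_{n+1}$ to $B_n$. So $1-\gamma\colon B_\infty\to B_\infty/B_1$ is bijective too, and \eqref{cartier} gives an exact sequence
\begin{equation}\label{infty}
0\to\nu\to Q_\infty\xrightarrow{1-\gamma}Q_\infty\to0 .
\end{equation}
The boundary maps of \eqref{infty} and \eqref{kummer} define homomorphisms
\[
\delta\colon\rH^0(T,Q_n)\to\rH^0(T,Q_\infty)\to\rH^1(T,\nu)\to\Br(T)[p],
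\]
which commute with pullback. For $n=1$ one gets the same map from \eqref{cartier}.

\begin{lem}\label{residue}
Let $K=\F((t))$ and $\theta\in\Omega^1_K=K\,dt$. If $\Tr_{\F/\F_p}\Res\theta\neq0$, then $\delta(\theta)\neq0$ in $\Br(K)$.
\end{lem}

\begin{proof}
Exact forms have residue zero, and $\Res\gamma(\eta)=(\Res\eta)^p$ because $\gamma(f\,dt/t)=f^p\,dt/t$. Hence $\Tr\Res$ is defined on $\rH^0(K,Q_\infty)$ and vanishes on the image of $1-\gamma$. This image is the kernel of $\delta$, by \eqref{infty}, \eqref{kummer} and Hilbert's Theorem 90.
\end{proof}

For the rest of this section $T=\Xb$. Since $\bar k$ is perfect, absolute and relative forms agree, and each $Q_n$ is a sheaf of $\bar k$-vector spaces. We will use twice that an injective $p$-linear endomorphism of a non-zero finite-dimensional $\bar k$-vector space has a non-zero fixed vector \cite[\S14]{Mum}. Note also that the sequence $0\to\cO\xrightarrow{F}\cO\to B_1\to0$, where $F$ is the $p$th power map, gives
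\begin{equation}\label{B1}
\rH^0(\Xb,B_1)=\ker\big(F\colon\rH^1(\Xb,\cO)\to\rH^1(\Xb,\cO)\big).
\end{equation}

\begin{lem}\label{dictionary}
We have $U_X=0$ if and only if $\rH^1(\Xb,\nu)$ is finite. We have $\PicX[p]=0$ if and only if $\rH^0(\Xb,\nu)=\rH^1(\Xb,\cO)=0$.
\end{lem}

\begin{proof}
By \eqref{kummer}, the group $\rH^1(\Xb,\nu)$ is an extension of $\Br(\Xb)[p]$ by the finite group $\Pic(\Xb)/p=\NS(\Xb)/p$. By \eqref{structure}, it is therefore finite exactly when $G_X(\bar k)[p]$ is. As $G_X(\bar k)$ is killed by a power of $p$, this means that $G_X(\bar k)$ is finite, that is, $U_X=0$.

Over $\bar k$, the group scheme $\PicX[p]$ has group of points $\Pic(\Xb)[p]=\rH^0(\Xb,\nu)$ and tangent space $\rH^1(\Xb,\cO)$. It is trivial exactly when both vanish.
\end{proof}

\begin{lem}\label{vanishing}
Suppose that $U_X=0$ and $\PicX[p]=0$. Then
\[
\rH^1(\Xb,\cO)=\rH^0(\Xb,B_1)=\rH^0(\Xb,Q_1)=0,
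\]
and $1-\gamma\colon\rH^1(\Xb,Q_0)\to\rH^1(\Xb,Q_1)$ has finite kernel.
\end{lem}

\begin{proof}
The first two groups vanish by Lemma \ref{dictionary} and \eqref{B1}. The kernel in question is a quotient of the finite group $\rH^1(\Xb,\nu)$, by \eqref{cartier}.

Put $V_i=\rH^0(\Xb,Q_i)$. The projection $V_0\to V_1$ is injective since $\rH^0(\Xb,B_1)=0$. By \eqref{cartier}, the polynomial map $1-\gamma\colon V_0\to V_1$ has finite cokernel, so $\dim V_0\geq\dim V_1$. The projection therefore identifies $V_0$ with $V_1$. Now $\gamma$ is an injective $p$-linear endomorphism of this space, and its group of fixed vectors is $\rH^0(\Xb,\nu)=0$. Hence $V_1=0$.
\end{proof}

\begin{lem}\label{Pic}
If $\PicX[p]\neq0$, then $\rH^0(\Xb,Q_0)\neq0$ or $\rH^1(\Xb,\Z/p)\neq0$.
\end{lem}

\begin{proof}
Suppose that $Q_0=\Omega^1$ has no non-zero global section. Then the same holds for its subsheaves $\nu$ and $B_1$. So $\rH^1(\Xb,\cO)\neq0$ by Lemma \ref{dictionary}, and $F$ is injective on this space by \eqref{B1}. Thus $F$ has a non-zero fixed vector, which comes from $\rH^1(\Xb,\Z/p)$ by the Artin--Schreier sequence.
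\end{proof}

\begin{lem}\label{U}
If $U_X\neq0$, then $\rH^0(\Xb,Q_n)\neq0$ for some finite $n$.
\end{lem}

\begin{proof}
Suppose not. Then $\rH^0(\Xb,Q_\infty)=\varinjlim\rH^0(\Xb,Q_n)=0$, so \eqref{infty} embeds $\rH^1(\Xb,\nu)$ in the group of $\gamma$-fixed vectors of $\rH^1(\Xb,Q_\infty)$. The embedding factors through $\rH^1(\Xb,\Omega^1)$, so its image spans a finite-dimensional $\bar k$-vector space. But fixed vectors which are independent over $\F_p$ are independent over $\bar k$: otherwise, take a shortest relation, scale one coefficient to $1$, and apply $1-\gamma$ to get a shorter one. Hence $\rH^1(\Xb,\nu)$ is finite, contradicting Lemma \ref{dictionary}.
\end{proof}

\section{Proof of the dichotomy}\label{results}

We begin with the places that are not potentially relevant. Choose a non-empty finite set $S$ of places of $k$ such that $X$ extends to a smooth projective scheme $\X$, with geometrically integral fibres, over the ring $R$ of $S$-integers.

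Until the end of the proof of Proposition \ref{finite}, $L/k$ is an arbitrary finite extension and $w$ is an arbitrary place of $L$ not above $S$. Write $K=L_w=\F((t))$ and $\cO_w=\F[[t]]$. Let $T=\X\times_R\cO_w$, with closed fibre $Y$, and abbreviate the cohomology with supports $\rH^i_Y(T,-)$ to $\rH^i_Y(-)$. The localisation sequence reads
\[
\Br(T)\to\Br(X_K)\xrightarrow{\ \partial\ }\rH^3_Y(\G_m).
\]
Let $D\subset\rH^3_Y(\G_m)$ be the image of $\Br(K)$.

\begin{lem}\label{criterion}
If $\rH^3_Y(\G_m)[\ell]\subset D$, then every $\mathcal A\in\Br(X_K)[\ell^\infty]$ is constant on $X(K)$.
\end{lem}

\begin{proof}
The group $D$ is divisible, being a quotient of $\Br(K)=\Q/\Z$. If $\ell x\in D$, write $\ell x=\ell y$ with $y\in D$; then $x-y\in D$ by hypothesis, so $x\in D$. By induction $D$ contains all the $\ell$-primary torsion of $\rH^3_Y(\G_m)$, and in particular $\partial\mathcal A$. Hence $\mathcal A$ is the sum of a class from $\Br(K)$ and a class from $\Br(T)$. The latter vanishes on $X(K)=T(\cO_w)$, since $\Br(\cO_w)=0$.
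\end{proof}

\begin{prop}\label{tame}
If $\ell\neq p$ and $\PicX[\ell]=0$, then $\Sigma_\ell\subset S$.
\end{prop}

\begin{proof}
Let $\pi\colon T\to\Spec\cO_w$ be the structure morphism and $s$ the closed point, and consider the spectral sequence
\[
E_2^{i,j}=\rH^i_s(\cO_w,R^j\pi_*\mu_\ell)\Rightarrow\rH^{i+j}_Y(\mu_\ell).
\]
By smooth and proper base change the sheaves $R^j\pi_*\mu_\ell$ are finite and locally constant. We have $\pi_*\mu_\ell=\mu_\ell$, and $R^1\pi_*\mu_\ell=0$ because $\rH^1(\Xb,\mu_\ell)=\Pic(\Xb)[\ell]=0$. For a finite locally constant sheaf, restriction from $\cO_w$ to $K$ is bijective on $\rH^0$ and injective on $\rH^1$, so $E_2^{i,j}=0$ for $i\le1$. In total degree $3$ only $E_2^{3,0}$ remains. Using also $\rH^3(\cO_w,\mu_\ell)=0$ and the Kummer sequence, we obtain surjections
\[
\rH^2(K,\mu_\ell)\twoheadrightarrow\rH^3_s(\cO_w,\mu_\ell)\twoheadrightarrow\rH^3_Y(\mu_\ell)\twoheadrightarrow\rH^3_Y(\G_m)[\ell].
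\]
The composite factors through $\Br(K)\to D$, so Lemma \ref{criterion} applies.
\end{proof}

For $\ell=p$ we also need relative forms. For an $R$-algebra $A$, consider on $\X_A$ the four sheaves
\begin{equation}\label{four}
\cO,\qquad Q_0^\rel=\Omega^1_{\X_A/A},\qquad B^\rel=d_\rel\,\cO,\qquad Q_1^\rel=Q_0^\rel/B^\rel,
\end{equation}
where $d_\rel$ is the differential over $A$. The same formula as before defines a $p$-linear map $\gamma\colon Q_0^\rel\to Q_1^\rel$, functorial in $A$. For $A=R$ the four sheaves are coherent on the Frobenius twist of $\X$ over $R$, so their cohomology groups are finitely generated $R$-modules. These groups commute with flat base change $R\to A$, as one sees from the \v Cech complex of a finite affine cover. This applies to localisations of $R$, and to $\bar k$, $\cO_w$ and $K$.

\begin{lem}\label{spread}
Suppose that $U_X=0$ and $\PicX[p]=0$. After enlarging $S$, the following hold for all $L$ and all $w$ not above $S$:
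\begin{enumerate}
\item $\rH^1_Y(\cO)=K/\cO_w$, and $\rH^2_Y(\cO)=\rH^1_Y(B^\rel)=\rH^1_Y(Q_1^\rel)=0$;
\item the map $1-\gamma\colon\rH^2_Y(Q_0^\rel)\to\rH^2_Y(Q_1^\rel)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge $S$ so that all cohomology groups on $\X$ of the sheaves \eqref{four} are free over $R$. Choose bases of $\rH^1(\X,Q_0^\rel)$ and $\rH^1(\X,Q_1^\rel)$, of sizes $r_0$ and $r_1$. In these bases the map induced by $1-\gamma$ on $\rH^1$ is given, over every flat $R$-algebra, by one homomorphism
\[
\varphi\colon\G_{a,R}^{r_0}\to\G_{a,R}^{r_1},\qquad \varphi_j(x)=\sum_i(a_{ji}x_i-b_{ji}x_i^p),\quad a_{ji},b_{ji}\in R.
\]
By Lemma \ref{vanishing} its kernel on $\bar k$-points is finite. A homomorphism of algebraic groups with finite kernel is a finite morphism, so each $x_i$ is integral over $k[\varphi_1,\dots,\varphi_{r_1}]$. Enlarge $S$ once more so that each $x_i$ is integral over $R[\varphi_1,\dots,\varphi_{r_1}]$. This completes the choice of $S$.

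Let $\mathcal F$ be one of the sheaves \eqref{four}. For all $i$, the free module $\rH^i(T,\mathcal F)$ injects into $\rH^i(X_K,\mathcal F)=\rH^i(T,\mathcal F)\otimes_{\cO_w}K$. The localisation sequence thus gives
\[
\rH^{i+1}_Y(\mathcal F)=\rH^i(X_K,\mathcal F)/\rH^i(T,\mathcal F)=\rH^i(\X,\mathcal F)\otimes_RK/\cO_w .
\]
The rank of $\rH^i(\X,\mathcal F)$ can be computed over $\bar k$, so Lemma \ref{vanishing} gives (i). The map in (ii) is the map $(K/\cO_w)^{r_0}\to(K/\cO_w)^{r_1}$ induced by $\varphi$. If $x\in K^{r_0}$ and $\varphi(x)\in\cO_w^{r_1}$, then the coordinates of $x$ are integral over $\cO_w$, hence lie in $\cO_w$. This proves (ii).
\end{proof}

\begin{prop}\label{finite}
If $U_X=0$ and $\PicX[p]=0$, and $S$ is as in Lemma \ref{spread}, then $\Sigma_p\subset S$.
\end{prop}

\begin{proof}
We compare absolute and relative forms on $T$. There is an exact sequence
\[
0\to\cO\xrightarrow{\ dt\ }Q_0\to Q_0^\rel\to0 .
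\]
As $\rH^2_Y(\cO)=0$, the group $\rH^2_Y(Q_0)$ injects into $\rH^2_Y(Q_0^\rel)$. The maps $Q_i\to Q_i^\rel$ commute with $1-\gamma$, so Lemma \ref{spread}(ii) shows that $1-\gamma\colon\rH^2_Y(Q_0)\to\rH^2_Y(Q_1)$ is injective. The boundary maps of \eqref{cartier} and \eqref{kummer} therefore give surjections
\begin{equation}\label{surj1}
\rH^1_Y(Q_1)\twoheadrightarrow\rH^2_Y(\nu)\twoheadrightarrow\rH^3_Y(\G_m)[p].
\end{equation}

Let $\mathcal N$ be the kernel of the surjection $Q_1\to Q_1^\rel$, that is, the image of $\cO\,dt$ in $Q_1$. We claim that there is an exact sequence
\[
0\to\cO\xrightarrow{f\mapsto\gamma(f\,dt)}\mathcal N\xrightarrow{g\,dt\,\mapsto\, d_\rel g}B^\rel\to0 .
\]
The first map is injective because $\gamma$ is. If $g\,dt$ is exact, then $dg\wedge dt=0$, so $d_\rel g=0$. Hence the second map is well defined. It is surjective, and it kills $\gamma(f\,dt)=f^pt^{p-1}dt$. Conversely, if $d_\rel g=0$, then expanding $g$ in a local $p$-basis formed by $t$ and \'etale coordinates shows that $g=\sum_{i=0}^{p-1}g_i^pt^i$. The forms $g_i^pt^idt$ with $i<p-1$ are exact, so $g\,dt=\gamma(g_{p-1}dt)$ in $Q_1$. This proves the claim.

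Since $\rH^1_Y(B^\rel)=\rH^1_Y(Q_1^\rel)=0$, we obtain surjections
\begin{equation}\label{surj2}
K=\rH^0(X_K,\cO)\twoheadrightarrow\rH^1_Y(\cO)\twoheadrightarrow\rH^1_Y(\mathcal N)\twoheadrightarrow\rH^1_Y(Q_1).
\end{equation}
The boundary maps of the localisation sequence commute up to sign with those of \eqref{cartier} and \eqref{kummer}. So \eqref{surj2} followed by \eqref{surj1} sends $c\in K$ to $\pm\partial\delta(\gamma(c\,dt))$. The class $\delta(\gamma(c\,dt))$ comes from $\Br(K)$. Thus $\rH^3_Y(\G_m)[p]\subset D$, and Lemma \ref{criterion} applies.
\end{proof}

We now construct classes with non-constant evaluation, first from \'etale covers and then from differential forms.

\begin{prop}\label{cover}
Let $\ell$ be any prime. If $\rH^1(\Xb,\Z/\ell)\neq0$, then $\Sigma_\ell$ contains almost all places of $k$.
\end{prop}

\begin{proof}
We may replace $k$ by a finite extension and enlarge $S$. So we can assume that there is a $\Z/\ell$-torsor $\mathcal W\to\X$ such that the fibres of $\mathcal W$ over $R$ are geometrically integral. Fix $v\notin S$. Let $L/k$ be a constant field extension, and $w$ a place above $v$ with residue field $\F$ of order $q$. By the Lang--Weil estimates \cite{LW}, both $|\X(\F)|$ and $|\mathcal W(\F)|$ are asymptotic to $q^{\dim X}$ as $q\to\infty$. The image of $\mathcal W(\F)\to\X(\F)$ has $|\mathcal W(\F)|/\ell$ elements, so for large $q$ it is neither empty nor everything. By Hensel's lemma there are then $P,P'\in X(L_w)$ such that the fibre of $\mathcal W$ is split over $P$, and is the unramified field extension of degree $\ell$ over $P'$.

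Let $t\in L$ be a uniformiser at $w$. Let $\mathcal A\in\Br(X_L)[\ell]$ be the class of the cyclic algebra $(\mathcal W,t)$, that is, the cup product of $t$ with the image of $[\mathcal W]$ in $\rH^2(X_L,\Z)$. Then $\mathcal A(P)=0$, whereas $\mathcal A(P')\neq0$ because $t$ is not a norm from the unramified extension of degree $\ell$; see \cite[XIV, \S1]{Ser}.
\end{proof}

\begin{prop}\label{wild}
Suppose that $\rH^0(\Xb,Q_n)\neq0$ for some finite $n$. Then there is a finite extension $L/k$ such that, for every place $w$ of $L$, some class in $\Br(X_L)[p]$ is non-constant on $X(L_w)$.
\end{prop}

\begin{proof}
Take $n$ minimal, and let $\omega\in\rH^0(\Xb,Q_n)$ be non-zero. If $n>0$, then the $2$-form $d\omega$ is non-zero, since otherwise $\omega$ would be a section of $Z/B_n\cong Q_{n-1}$. Choose $P_0\in X(\bar k)$ at which $\omega$ (if $n=0$) or $d\omega$ (if $n>0$) does not vanish. On an affine neighbourhood $U$ of $P_0$ choose \'etale coordinates $x_i$ vanishing at $P_0$, and write
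\begin{equation}\label{local}
\omega|_U=\sum_if_i\,dx_i\quad\text{in }\rH^0(U,Q_n).
\end{equation}
After permuting and rescaling the coordinates, we may assume that
\[
f_1(P_0)=1\ \text{ if }n=0,\qquad \Big(\frac{\partial f_2}{\partial x_1}-\frac{\partial f_1}{\partial x_2}\Big)(P_0)=1\ \text{ if }n>0 .
\]
Absolute differentials commute with filtered colimits of rings, and so does $B_n$ by its explicit description. Hence there is a finite extension $L/k$ over which $P_0$, $U$, the $x_i$ and the $f_i$ are defined, and such that $\omega$ comes from a section of $Q_n$ on $X_L$ which still satisfies \eqref{local}. We keep the name $\omega$ for this section.

Let $w$ be any place of $L$, and write $K=L_w=\F((t))$. By the inverse function theorem, for small $y,z\in K$ there is a unique point $P(y,z)\in U(K)$ near $P_0$ with coordinates $(y,z,0,\dots,0)$, and $f_i(y,z):=f_i(P(y,z))$ is a convergent power series in $y$ and $z$. (If $X$ is a curve, then $n=0$ and $z$ is to be omitted.) The pullback of $\omega$ along $P(y,z)$ is represented by
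\[
\omega(y,z)=f_1(y,z)\,dy+f_2(y,z)\,dz\in\Omega^1_K .
\]
Let $m$ be a large multiple of $p^{n+1}$. If $n=0$, take $y=t^{m+1}$ and put
\[
\theta=\omega(y,0)-\omega(0,0)=f_1(y,0)\,t^{m+1}\,\frac{dt}t .
\]
If $n>0$, take $y=t^{m-1}$ and $z=t^{m+1}$, so that $dy=-y\,dt/t$ and $dz=z\,dt/t$, and put
\begin{align*}
\theta&=\omega(y,z)-\omega(y,0)-\omega(0,z)+\omega(0,0)\\
&=\Big(\frac{f_2(y,z)-f_2(0,z)}{y}-\frac{f_1(y,z)-f_1(y,0)}{z}\Big)\,t^{2m}\,\frac{dt}t .
\end{align*}
By our normalisation, the first factor in each expression tends to $1$ as $m\to\infty$. So in both cases, for large $m$,
\[
\theta\in(1+t\F[[t]])\,t^{p^ne}\,\frac{dt}t\quad\text{for some integer }e.
\]

Choose $c\in\F$ with $\Tr_{\F/\F_p}(c)\neq0$. As $L$ is dense in $K$, there is an $a\in L$ lying in $ct^{-e}(1+t\F[[t]])$. Then $\Res(a^{p^n}\theta)=c^{p^n}$ has non-zero trace, so $\delta(a^{p^n}\theta)\neq0$ by Lemma \ref{residue}. Now let
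\[
\mathcal A=\delta(a^{p^n}\omega)\in\Br(X_L)[p].
\]
Since $\delta$ is additive and commutes with pullback, $\delta(a^{p^n}\theta)$ is a signed sum of the values of $\mathcal A$ at two or four points of $X(K)$, with as many plus signs as minus signs. Hence $\mathcal A$ is not constant on $X(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) If $U_X=0$ and $\PicX[p]=0$, then $\Sigma_p$ is finite by Proposition \ref{finite}. Otherwise, Lemmas \ref{Pic} and \ref{U} show that Proposition \ref{cover} (with $\ell=p$) or Proposition \ref{wild} applies.

(ii) For $\ell\neq p$ the group scheme $\PicX[\ell]$ is \'etale, and its group of $\bar k$-points is $\rH^1(\Xb,\mu_\ell)\cong\rH^1(\Xb,\Z/\ell)$. Apply Proposition \ref{tame} if this group is zero, and Proposition \ref{cover} if it is not.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{all}]
In the first case of the corollary, the set $S$ of Lemma \ref{spread} contains every $\Sigma_\ell$, by Propositions \ref{tame} and \ref{finite}. In the second case some $\Sigma_\ell$ has finite complement, by Theorem \ref{main}. Theorem \ref{all} follows from Lemma \ref{U} and Proposition \ref{wild}.
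\end{proof}

\section{The constant case}\label{constant}

It is also shown in \cite[\S3]{LS} that constant varieties have no exceptional places. This can be read off from the proofs above.

\begin{theo}[Lazda--Skorobogatov]
Suppose that $X=X_0\times_{\F_0}k$, where $\F_0\subset k$ is a finite field. Then $\Sigma_\ell$ is empty whenever Theorem \ref{main} says that it is finite, and contains every place otherwise.
\end{theo}

\begin{proof}
In Propositions \ref{tame} and \ref{finite} and Lemma \ref{spread}, replace $R$ by $\F_0$ and $\X$ by $X_0$. Every $\cO_w$ is a flat $\F_0$-algebra, all $\F_0$-modules are free, and $\varphi$ is finite over $\F_0$ because its kernel is finite. So those proofs work with $S$ empty.

In Proposition \ref{cover}, proper base change gives $\rH^1(\Xb,\Z/\ell)=\rH^1(X_{0,\overline{\F}_0},\Z/\ell)$. The torsor can therefore be chosen over a finite extension of $\F_0$, and the point count applies at every place. Proposition \ref{wild} already covers all places.
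\end{proof}

\end{document}
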